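\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[text={160mm,248mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{situation}[equation]{Situation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pD}{{}^{\mathfrak{p}}\!D}

\title{Barth--Lefschetz theorems for finite maps to projective space}
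\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
\noindent
Let $f\colon X\to\PP^{n+c}$ be a finite morphism from a connected
local complete intersection of dimension $n$, and suppose that at most
$q$ sheets of $f$ come together at any point. We prove that $X$ has
the cohomology of projective space, and over $\CC$ also its homotopy
groups, in degrees up to $n+1-q(c+1)$. The cases $q=1$ and $c=0$
recover the theorems of Barth--Larsen and of Lazarsfeld. The proof
works in every characteristic, and so extends Lazarsfeld's theorem on
branched coverings to characteristic $p$.

\medskip\noindent
2020 \textit{Mathematics Subject Classification.}
Primary: 14F45; Secondary: 14E20, 14F20, 14F35, 14M07.
\end{abstract}

\tableofcontents

\section{Background and motivation}

This paper concerns the topology of a projective variety that maps
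finitely to a projective space of not much larger dimension. We show
that if few sheets of the map come together at any one point, then the
variety has the topology of projective space in low degrees.

The range of degrees depends only on the two dimensions and on the
number of sheets. The precise statements are
Theorems~\ref{thm:cohomology}--\ref{thm:connected}. They answer
Question~\ref{question}, which asks for a common generalization of two
classical theorems. We begin by recalling those theorems and the
limits of their proofs.

\subsection{Subvarieties and branched coverings}

\begin{theorem}\label{thm:previous}
Let $X$ be a smooth connected complex projective variety of dimension
$n$, and let $f\colon X\to\PP^{n+c}$ be a finite morphism.
\begin{enumerate}
\item \emph{(Barth, Larsen).} If $f$ is a closed immersion, then it
induces isomorphisms on $\pi_i$ and on $\HH^i(-;\ZZ)$ for $i\leq n-c$.
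\item \emph{(Lazarsfeld).} If $c=0$ and $f$ has degree $d$, then it
induces isomorphisms on $\pi_i$ and on $\HH^i(-;\ZZ)$ for
$i\leq n+1-d$.
\end{enumerate}
\end{theorem}

\subsection{A brief history of Theorem~\ref{thm:previous}}

Barth~\cite{Bar70} proved Item (1) for cohomology with complex
coefficients. The fundamental group was treated by Barth and
Larsen~\cite{BL72}, and the higher homotopy groups by
Larsen~\cite{Lar73}. After the connectedness theorem of Fulton and
Hansen~\cite{FH79}, Deligne explained how to deduce such results from a
Lefschetz theorem for linear sections. His construction is presented by
Fulton and Lazarsfeld in \cite[\S9]{FL81}, where Item (1) is proved for
local complete intersections. Versions for \'etale cohomology in
arbitrary characteristic are due to Lyubeznik~\cite{Lyu93},
Bondarko~\cite{Bon12}, and Arkhipov and Bondarko~\cite{AB25}.

The first result in the direction of Item (2) is due to Gaffney and
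Lazarsfeld~\cite{GL80}: in any characteristic, a normal covering of
$\PP^n$ of degree at most $n$ is algebraically simply connected.
Lazarsfeld proved Item (2) for complex cohomology in \cite{Laz80}; for
homotopy groups see \cite[\S3]{Laz84}. He embeds $X$ in the total space
of the bundle dual to $f_*\OO_X/\OO_{\PP^n}$, and derives the
positivity of this bundle from the Kodaira vanishing theorem. The same
bundle is the basis of later work on coverings of other homogeneous
spaces, such as \cite{KM99}. This approach does not carry over to
characteristic $p$, where Kodaira vanishing fails, and there is no such
bundle when $c>0$.

\subsection{Local degrees}

The following invariant makes sense for every finite morphism.

\begin{definition}\label{def:e}
Let $f\colon X\to\PP^m$ be a finite morphism over an algebraically
closed field, and let $X^r_f\subset X^r$ be the $r$-fold fiber product
of $X$ over $\PP^m$. The \emph{local degree} $e_f(x)$ at a closed point
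$x$ is the largest $r$ such that $(x,\ldots,x)$ lies in the closure of
\[
\{(x_1,\ldots,x_r)\in X^r_f : x_i\neq x_j\text{ for }i\neq j\}.
\]
Thus $e_f(x)$ is the number of sheets of $f$ that come together at $x$.
Set $e(f)=\max_x e_f(x)$.
\end{definition}

\begin{example}\label{ex:e}
If every fiber of $f$ has at most $d$ points, then $e(f)\leq d$. This
applies to a covering of $\PP^n$ of degree $d$.

Also, $e_f(x)$ is at most the length at $x$ of the scheme
$f^{-1}(f(x))$. Indeed, over the henselization of $\PP^m$ at $f(x)$,
the factor of $f_*\OO_X$ belonging to $x$ is generated by that many
elements. In particular $e(f)=1$ if $f$ is unramified.
\end{example}

\subsection{A common generalization}

The analogy between the two parts of Theorem~\ref{thm:previous} is the
starting point of \cite{Laz80}, and it runs through the survey
\cite{FL81}, whose last section collects open questions on the subject.
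It leads to the following problem.

\begin{question}\label{question}
Is there a Barth--Lefschetz theorem for an arbitrary finite morphism
$f\colon X\to\PP^{n+c}$, with a range depending only on $n$, $c$ and
$e(f)$, which contains both parts of Theorem~\ref{thm:previous}? Does
Theorem~\ref{thm:previous}(2) hold for \'etale cohomology in positive
characteristic?
\end{question}

We claim no originality for the question, or for the shape of the
answer. The locus where $q+1$ sheets come together has expected
dimension $n-q(c+1)$ (such loci are studied by Gaffney~\cite{Gaf88}),
and both ranges in Theorem~\ref{thm:previous} equal this number plus
one. To our knowledge, however, neither part of the question has been
answered. A linear projection turns $f$ into a covering of $\PP^n$, but
the degree of that covering is not controlled by $e(f)$.

\begin{theorem}[See Theorems~\ref{thm:cohomology} and
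\ref{thm:homotopy}]
Both parts of Question~\ref{question} have an affirmative answer. The
range is $i\leq n+1-e(f)(c+1)$, and $X$ may be any connected local
complete intersection.
\end{theorem}

The proof uses no vector bundles. A cohomology class that violates the
theorem gives a nonzero class on a space of pairs of distinct points.
We add points one at a time, as in the work of Fadell and
Neuwirth~\cite{FN62} on configuration spaces, and the class stays
nonzero (Lemma~\ref{lem:growth}). Deligne's construction and a
Mayer--Vietoris d\'evissage show that it survives restriction to the
configurations lying in a single fiber (Lemma~\ref{lem:multiple}).
Finally, the bound on local degrees forces this restriction to vanish
once there are $e(f)+1$ points (Lemma~\ref{lem:vanishing}). Multiple
point spaces were used by Goryunov and Mond~\cite{GoM93} to study the
image of a finite map; here they control its source.

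\section{Lefschetz bounds for finite maps}

\begin{situation}\label{sit:main}
Let $k$ be an algebraically closed field. Let $X$ be a connected
projective $k$-scheme which is a local complete intersection of pure
dimension $n\geq1$. Let $f\colon X\to\PP^m$ be a finite morphism, and
let $q$ be an integer with $q\geq e(f)$. Set
\[
c=m-n,\qquad \kappa=n+1-q(c+1).
\]
\end{situation}

No separability, tameness or genericity is assumed of $f$. Our result
on cohomology is the following.

\begin{theorem}\label{thm:cohomology}
In Situation~\ref{sit:main}, let $\ell$ be a prime invertible in $k$,
and let $R$ be $\ZZ/\ell^\nu$, $\ZZ_\ell$ or $\mathbf{Q}_\ell$. Then
\[
f^*\colon\HH^i(\PP^m;R)\to\HH^i(X;R)
\]
is bijective for $i\leq\kappa$ and injective for $i=\kappa+1$.
\end{theorem}

Our result on homotopy groups is the following.

\begin{theorem}\label{thm:homotopy}
In Situation~\ref{sit:main}, assume $\kappa\geq1$. Then the \'etale
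fundamental group of $X$ is trivial. If $k=\CC$, then
$\pi_i(X(\CC))\to\pi_i(\PP^m(\CC))$ is bijective for $i\leq\kappa$ and
surjective for $i=\kappa+1$.
\end{theorem}

For $q=1$ we have $\kappa=n-c$, and for $c=0$, $q=d$ we have
$\kappa=n+1-d$. So Theorem~\ref{thm:homotopy} contains both parts of
Theorem~\ref{thm:previous}. The hypothesis $\kappa\geq1$ is optimal for
every $q$ and $c$; see Example~\ref{ex:scroll}.

At the prime equal to the characteristic, a weaker hypothesis on the
singularities suffices.

\begin{theorem}\label{thm:modp}
In Situation~\ref{sit:main}, let $k$ have characteristic $p>0$, and
replace ``local complete intersection'' by ``Cohen--Macaulay''. Then
$\HH^i(X;\FF_p)=0$ for $0<i\leq\kappa$.
\end{theorem}

The variety $X$ also inherits the Fulton--Hansen connectedness theorem.

\begin{theorem}\label{thm:connected}
In Situation~\ref{sit:main}, assume that $X$ is smooth and
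$\kappa\geq1$. Let $g\colon V\to X\times X$ be a finite morphism with
$V$ irreducible. Then the inverse image of the diagonal is nonempty if
$\dim V\geq2n-\kappa$, and connected if $\dim V>2n-\kappa$.
\end{theorem}

We record two consequences. The first is Lazarsfeld's theorem in
positive characteristic.

\begin{corollary}
Let $X$ be a smooth connected projective variety over an algebraically
closed field of characteristic $p>0$, and let $f\colon X\to\PP^n$ be a
finite surjective morphism of degree $d$. For $\ell\neq p$ and
$i\leq n+1-d$, the map $\HH^i(\PP^n;\ZZ_\ell)\to\HH^i(X;\ZZ_\ell)$ is
bijective. If $d\leq n-1$, then
$\operatorname{Pic}(X)/\langle f^*\OO(1)\rangle$ is a finite $p$-group.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{thm:cohomology} with $q=d$. Suppose
$d\leq n-1$, so that $\kappa\geq2$. By the Kummer sequence, for every
$\ell\neq p$ the group $\operatorname{Pic}(X)$ has no $\ell$-torsion,
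and $\operatorname{Pic}(X)/\ell$ is generated by $f^*\OO(1)$. The
Picard variety is therefore trivial, so $\operatorname{Pic}(X)$ is
finitely generated. The quotient in question is then finitely generated
and $\ell$-divisible for all $\ell\neq p$.
\end{proof}

The second is the contrapositive of Theorem~\ref{thm:cohomology}: the
topology of $X$ forces every finite map to be singular.

\begin{corollary}\label{cor:ramification}
Let $X$ be as in Situation~\ref{sit:main}, and suppose that
$\HH^i(X;\FF_\ell)\not\simeq\HH^i(\PP^n;\FF_\ell)$ for some $i\leq n$
and some $\ell$ invertible in $k$. Then every finite morphism
$f\colon X\to\PP^{n+c}$ satisfies
\[
e(f)\geq 1+\left\lfloor\frac{n+1-i}{c+1}\right\rfloor.
\]
\end{corollary}

\subsection*{Conventions}

A variety is a separated $k$-scheme of finite type. Except in the proof
of Theorem~\ref{thm:modp}, the coefficient field is $\Lambda=\FF_\ell$,
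with $\ell$ invertible in $k$, and Tate twists are ignored. When
$k=\CC$ we use the classical topology and algebraically constructible
complexes. The inverse image of a complex under an evident map is
denoted by the same letter.

If $S$ is locally closed in $V$, then $\Lambda_S$ is the constant sheaf
on $S$ extended by zero. If $Z\subset V$ is closed, we write
\[
\HH^i(V,Z;M)=\HH^i(V;M\otimes\Lambda_{V\setminus Z}).
\]
We use the K\"unneth formula
$R\Gamma(V\times V';M\boxtimes\Lambda)=
R\Gamma(V;M)\otimes R\Gamma(V';\Lambda)$.
For constructible \'etale complexes it is proved in
\cite[Th.\ finitude]{Del77}. In the classical topology it holds for any
bounded complex $M$, since $V'(\CC)$ has the homotopy type of a finite
CW complex.

\section{Artin vanishing, weak Lefschetz, and multiple points}

This section proves a weak Lefschetz theorem, Lemma~\ref{lem:multiple},
which compares all configurations of distinct points with those lying
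in one fiber.

Write $\pD^{\geq b}(V)$ for the category of bounded constructible
complexes on $V$ whose perverse cohomology vanishes in degrees less
than $b$. If $V$ is smooth of pure dimension $b$, it contains
$\Lambda$. We need the following facts from \cite[\S\S4.1--4.2]{BBD82}.

\begin{theorem}\label{thm:bbd}
Let $M\in\pD^{\geq b}(V)$.
\begin{enumerate}
\item If $V$ is affine, then $\HH^i_c(V;M)=0$ for $i<b$.
\item If $g\colon V\to V'$ is quasi-finite, then
$Rg_*M\in\pD^{\geq b}(V')$.
\item The inverse image of $M$ under a smooth morphism of relative
dimension $t$ lies in $\pD^{\geq b+t}$. So does $M\boxtimes M'$, for
any $M'\in\pD^{\geq t}(V')$.
\item If $Z\subset V$ is locally the zero set of $t$ functions, then
$M|_Z\in\pD^{\geq b-t}(Z)$.
\end{enumerate}
\end{theorem}

By (4), the constant sheaf on a local complete intersection of pure
dimension $b$ lies in $\pD^{\geq b}$.

To treat the topological fundamental group, we also need local systems
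of infinite rank. For these we use the following theorem
\cite[Part~II, \S1.2]{GM88}; see also \cite[\S9]{FL81}.

\begin{theorem}[Goresky--MacPherson]\label{thm:gm}
Let $V$ be a connected complex local complete intersection of pure
dimension $b$, and let $g\colon V\to\PP^N$ be quasi-finite. Let $L$ be
a linear subspace of codimension $t$, and $L_\epsilon$ its
$\epsilon$-neighborhood. For small $\epsilon>0$, the pair
$(V,g^{-1}L_\epsilon)$ is $(b-t)$-connected.
\end{theorem}

\begin{definition}
A complex $M$ on $V$ has \emph{depth $\geq b$} in either of two cases:
\begin{itemize}
\item $M\in\pD^{\geq b}(V)$;
\item $k=\CC$, $V$ is a connected local complete intersection of pure
dimension at least $b$, and $M$ is a local system of $\Lambda$-vector
spaces of possibly infinite rank.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:linear}
Let $g\colon V\to\PP^N$ be quasi-finite, and let $L$ be a linear
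subspace of codimension $t\geq1$. Assume that $g$ is proper over an
open neighborhood of $L$. If $M$ has depth $\geq b$, then
$\HH^i(V,g^{-1}L;M)=0$ for $i\leq b-t$.
\end{lemma}

\begin{proof}
Suppose $M\in\pD^{\geq b}(V)$. By proper base change near $L$, the group
in question is $\HH^i_c(\PP^N\setminus L;Rg_*M)$. Cover
$\PP^N\setminus L$ by $t$ affine open sets. On each intersection of
these, $Rg_*M$ has no compactly supported cohomology below degree $b$,
by Theorem~\ref{thm:bbd}(1, 2). The Mayer--Vietoris spectral sequence
gives the vanishing for $i<b-(t-1)$.

If $M$ is a local system, apply Theorem~\ref{thm:gm} and pass to the
direct limit over $\epsilon$. This is legitimate because, by
properness, the sets $g^{-1}L_\epsilon$ form a fundamental system of
neighborhoods of the compact set $g^{-1}L$.
\end{proof}

From now on we are in Situation~\ref{sit:main}. Put
\[
A=\mathbf{A}^{m+1}\setminus\{0\},\qquad
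W=X\times_{\PP^m}A,\qquad
Z_r=W\times_A\cdots\times_AW\subset W^r.
\]
Then $W$ is a $\Gm$-torsor over $X$, so it is connected, and $Z_r$ is a
$\Gm$-torsor over $X^r_f$. The next lemma is Deligne's construction
\cite[\S9]{FL81}, with coefficients and with $r$ factors; compare
\cite[Theorem~3.1]{Bon12}.

\begin{lemma}\label{lem:product}
If $M$ has depth $\geq b$ on $X^r$, then $\HH^i(W^r,Z_r;M)=0$ for
$i\leq b-(r-1)m$.
\end{lemma}

\begin{proof}
Since $Z_1=W$, we may assume $r\geq2$. Consider the open subset
$\Omega=A^r/\Gm$ of $\PP^{r(m+1)-1}$, where $\Gm$ acts diagonally. It
contains the linear subspace $L=\{v_1=\cdots=v_r\}$, which has
codimension $(r-1)(m+1)$. Set
\[
V=W^r/\Gm=X^r\times_{(\PP^m)^r}\Omega.
\]
The map $g\colon V\to\Omega$ is finite. The map $V\to X^r$ is a torsor
under a torus of dimension $r-1$, so $M$ has depth $\geq b+r-1$ on $V$.
Put $M'=M\otimes\Lambda_{V\setminus g^{-1}L}$. By
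Lemma~\ref{lem:linear},
\[
\HH^i(V;M')=0\quad\text{for}\quad
i\leq b+r-1-(r-1)(m+1)=b-(r-1)m.
\]
The inverse image of $g^{-1}L$ under the $\Gm$-torsor $W^r\to V$ is
$Z_r$. We conclude by the Gysin sequence
$\HH^i(V;M')\to\HH^i(W^r;M')\to\HH^{i-1}(V;M')$.
\end{proof}

We now remove the diagonals.

\begin{situation}\label{sit:K}
In Situation~\ref{sit:main}, let $a$ be an integer. Let $K$ be a
complex of depth $\geq a$ on $X\times X$ whose restriction $\Delta^*K$
to the diagonal has depth $\geq a-m$. For $r\geq2$, regard $K$ as a
complex on $W^r$ through the \emph{first two} coordinates. Let
$U_r\subset W^r$ be the open set of tuples with pairwise distinct
entries, and set
\[
K_r=K\otimes\Lambda_{U_r}.
\]
\end{situation}

Since $m\geq n$, any local system on $X\times X$ satisfies these
conditions with $a=2n$.

\begin{lemma}\label{lem:multiple}
In Situation~\ref{sit:K}, for $r\geq2$ we have
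\[
\HH^i(W^r,Z_r;K_r)=0\quad\text{for}\quad i\leq a-m-(r-2)c.
\]
\end{lemma}

\begin{proof}
Let $D_\alpha$ run through the diagonals $\{w_j=w_{j'}\}$ of $W^r$.
There is a Mayer--Vietoris resolution
\[
0\to\Lambda_{U_r}\to\Lambda_{W^r}\to\bigoplus_\alpha\Lambda_{D_\alpha}
\to\bigoplus_{\alpha<\alpha'}\Lambda_{D_\alpha\cap D_{\alpha'}}\to\cdots.
\]
So it suffices to prove that $\HH^i(D,D\cap Z_r;K)=0$ in the stated
range, whenever $D$ is $W^r$ or an intersection of diagonals. Such a
$D$ corresponds to a partition of $\{1,\ldots,r\}$ into $s\leq r$
blocks, and the pair $(D,D\cap Z_r)$ is isomorphic to $(W^s,Z_s)$.

\textit{Case I: $1$ and $2$ lie in different blocks.} Then $K|_D$ comes
from $K\boxtimes\Lambda_{X^{s-2}}$, which has depth $\geq a+(s-2)n$ on
$X^s$. Lemma~\ref{lem:product} gives the vanishing for
\[
i\leq a+(s-2)n-(s-1)m=a-m-(s-2)c.
\]
This suffices since $s\leq r$ and $c\geq0$.

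\textit{Case II: $1$ and $2$ lie in the same block.} Then $K|_D$ comes
from $\Delta^*K\boxtimes\Lambda_{X^{s-1}}$, which has depth
$\geq a-m+(s-1)n$. Lemma~\ref{lem:product} gives the vanishing for
$i\leq a-m-(s-1)c$. This suffices since now $s\leq r-1$.
\end{proof}

\section{The method of adding a point}

We remain in Situation~\ref{sit:K}. For $1\leq j\leq r$, let
$\iota_j\colon W^r\to W^{r+1}$ be the closed immersion
\[
\iota_j(w_1,\ldots,w_r)=(w_1,\ldots,w_r,w_j).
\]
Let $r\geq2$. The sets $\iota_j(U_r)$ are closed in $U_r\times W$ and
pairwise disjoint, and the complement of their union is $U_{r+1}$. We
thus have an exact sequence of sheaves on $W^{r+1}$,
\begin{equation}\label{eq:add}
0\to\Lambda_{U_{r+1}}\to\Lambda_{U_r\times W}\to
\bigoplus_{j=1}^r\Lambda_{\iota_j(U_r)}\to0.
\end{equation}
Its connecting morphism, restricted to the summand $j=1$, is a morphism
\[
\delta_r\colon\Lambda_{\iota_1(U_r)}\to\Lambda_{U_{r+1}}[1]
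\]
in the derived category. The maps $\iota_j$ preserve the first two
coordinates. Hence $K\otimes\delta_r$ induces maps
\[
\partial_r\colon\HH^i(W^r;K_r)\to\HH^{i+1}(W^{r+1};K_{r+1}).
\]
The first lemma says that these maps lose nothing in the lowest degree.

\begin{lemma}\label{lem:growth}
Let $r\geq2$, and suppose that $\HH^t(W^r;K_r)=0$ for $t<i$. Then
$\HH^t(W^{r+1};K_{r+1})=0$ for $t<i+1$, and $\partial_r$ is injective
on $\HH^i(W^r;K_r)$.
\end{lemma}

\begin{proof}
Write $E=\HH^i(W^r;K_r)$, and tensor \eqref{eq:add} with $K$. The
middle term becomes $K_r\boxtimes\Lambda_W$. Since $W$ is connected,
the K\"unneth formula shows that its cohomology vanishes below degree
$i$, and is identified with $E$ in degree $i$ by pullback along
$W^r\times W\to W^r$. Each $\iota_j$ is a section of this projection.
So $K_{r+1}$ has no cohomology below degree $i$, and the long exact
sequence begins with
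\[
0\to\HH^i(W^{r+1};K_{r+1})\to E\xrightarrow{u\mapsto(u,\ldots,u)}
E^{\oplus r}\to\HH^{i+1}(W^{r+1};K_{r+1}).
\]
The diagonal map is injective, which gives the vanishing in degree $i$.
Since $r\geq2$, its image meets the first summand only in $0$, which
gives the injectivity of $\partial_r$.
\end{proof}

The second lemma is the only place where the hypothesis $e(f)\leq q$ is
used. Put $\partial=\partial_q\circ\cdots\circ\partial_2$, which is the
identity if $q=1$.

\begin{lemma}\label{lem:vanishing}
Assume $\kappa\geq1$. Then for every $i$ the composite
\[
\HH^i(W^2;K_2)\xrightarrow{\ \partial\ }\HH^{i+q-1}(W^{q+1};K_{q+1})
\to\HH^{i+q-1}(Z_{q+1};K_{q+1})
\]
is zero.
\end{lemma}

If all fibers of $f$ have at most $q$ points, as for a covering of
degree $q$, this is obvious: $U_{q+1}\cap Z_{q+1}$ is empty, so the
last group is zero. In general, we express the composite as a product
with a class that does not depend on $K$, and show that this class
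vanishes.

\begin{proof}
Write $Z=Z_{q+1}$. We have $\iota_1^{-1}(Z_{r+1})=Z_r$, so the maps
$\iota_1$ give closed immersions
\[
Z_1\subset Z_2\subset\cdots\subset Z_{q+1}=Z.
\]
Put $C_r=U_r\cap Z_r$ for $r\geq2$; in particular
$C_2=Z_2\setminus Z_1$. Restricting the morphisms $\delta_r$ and
composing them gives a morphism
\[
\delta\colon\Lambda_{C_2}\to\Lambda_{C_{q+1}}[q-1]
\]
in the derived category of $Z$. The composite in the statement equals
restriction to $Z_2$, followed by the map that $K\otimes\delta$ induces
on cohomology. We show that the latter map is zero.

\textit{Step 1: factorization through a closed subset.} Let $\Gamma$ be
the closure of $C_{q+1}$ in $Z$. Under the torsor $Z\to X^{q+1}_f$, the
set $C_{q+1}$ is the inverse image of the set of tuples with distinct
entries, and $Z_1$ is the inverse image of the small diagonal. Since
$e(f)\leq q$, we get $\Gamma\cap Z_1=\emptyset$. Therefore
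\[
Y:=\Gamma\cap C_2=\Gamma\cap Z_2
\]
is \emph{closed} in $Z$. The target of $\delta$ is supported on
$\Gamma$, so by adjunction $\delta$ factors through restriction to
$\Gamma$:
\[
\delta\colon\Lambda_{C_2}\longrightarrow\Lambda_Y
\xrightarrow{\ \delta'\ }\Lambda_{C_{q+1}}[q-1].
\]
Since $Y$ is closed, there is also a restriction map
$\Lambda_Z\to\Lambda_Y$. Its composite with $\delta'$ is a class
\[
\beta\in\operatorname{Hom}(\Lambda_Z,\Lambda_{C_{q+1}}[q-1])
=\HH^{q-1}(Z;\Lambda_{C_{q+1}}).
\]

\textit{Step 2: $\beta=0$.} Consider the exact sequence
\[
\HH^{q-1}(W^{q+1};\Lambda_{U_{q+1}})\to
\HH^{q-1}(Z;\Lambda_{C_{q+1}})\to
\HH^{q}(W^{q+1},Z;\Lambda_{U_{q+1}}).
\]
We apply the preceding lemmas to the constant sheaf, with $a=2n$. Since
$W^2$ is connected, $\HH^t(W^2;\Lambda_{U_2})=0$ for $t<1$. Applying
Lemma~\ref{lem:growth} a total of $q-1$ times shows that the left group
is zero. By Lemma~\ref{lem:multiple}, the right group is zero provided
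that
\[
q\leq 2n-m-(q-1)c=n-qc,
\]
and this is the hypothesis $\kappa\geq1$. So $\beta=0$.

\textit{Step 3: conclusion.} Let $u\in\HH^i(Z;K\otimes\Lambda_{C_2})$,
and let $\bar u$ be its image in $\HH^i(Z_2;K)$. Projection to the
first two coordinates is a retraction $\rho\colon Z\to Z_2$, and the
complex $K$ on $Z$ is pulled back along $\rho$. So the class
$\rho^*\bar u\in\HH^i(Z;K)$ restricts to $\bar u$ on $Z_2$. In
particular, $u$ and $\rho^*\bar u$ have the same image in $\HH^i(Y;K)$.
Applying $K\otimes\delta'$ to this image gives
\[
(K\otimes\delta)(u)=(K\otimes\beta)(\rho^*\bar u)=0.\qedhere
\]
\end{proof}

\section{Proofs of main theorems}

The main theorems follow from a weak Lefschetz theorem for the diagonal
$\Delta_W\subset W\times W$.

\begin{theorem}\label{thm:diagonal}
In Situation~\ref{sit:K}, assume $\kappa\geq1$. Then
\[
\HH^i(W\times W,\Delta_W;K)=0\quad\text{for}\quad i\leq a-2n+\kappa.
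\]
\end{theorem}

\begin{proof}
The group in question is $\HH^i(W^2;K_2)$. Suppose these groups are not
all zero, and let $u$ be a nonzero class of the lowest possible degree
$i$. By Lemma~\ref{lem:growth}, applied $q-1$ times, the class
$\partial u\in\HH^{i+q-1}(W^{q+1};K_{q+1})$ is nonzero. By
Lemma~\ref{lem:vanishing}, it restricts to zero on $Z_{q+1}$. Hence
\[
\HH^{i+q-1}(W^{q+1},Z_{q+1};K_{q+1})\neq0.
\]
Lemma~\ref{lem:multiple} now gives $i+q-1>a-m-(q-1)c$, that is,
\[
i>a-m-(q-1)(c+1)=a-2n+\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
If $\kappa\leq0$, the statement follows from the connectedness of $X$.
Assume $\kappa\geq1$. The theorem says that the cone of
$R\Gamma(\PP^m;R)\to R\Gamma(X;R)$ has no cohomology in degrees
$\leq\kappa$. By d\'evissage and passage to the limit, it suffices to
treat $R=\Lambda$.

Apply Theorem~\ref{thm:diagonal} with $K=\Lambda$ and $a=2n$. It shows
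that restriction to the diagonal, $\HH^i(W\times W)\to\HH^i(W)$, is
injective for $i\leq\kappa$. For $\alpha\in\HH^i(W)$, the class
$\alpha\otimes1-1\otimes\alpha$ lies in the kernel. If $i>0$, the
K\"unneth formula shows that this class vanishes only when $\alpha=0$.
Therefore
\begin{equation}\label{eq:acyclic}
\HH^i(W;\Lambda)=0\quad\text{for}\quad 0<i\leq\kappa.
\end{equation}
Let $h=c_1(f^*\OO(1))$. The Gysin sequence of $W\to X$ is
\[
\HH^{i-1}(W)\to\HH^{i-2}(X)\xrightarrow{\ h\ }\HH^i(X)\to\HH^i(W).
\]
By \eqref{eq:acyclic}, the middle map is bijective for
$1\leq i\leq\kappa$ and injective for $i=\kappa+1$. So for
$0\leq i\leq\kappa$, the group $\HH^i(X)$ is zero if $i$ is odd and has
basis $h^{i/2}$ if $i$ is even. Moreover $h^{(\kappa+1)/2}\neq0$ if
$\kappa$ is odd. This is the assertion.
\end{proof}

\begin{remark}
This proof uses the local structure of $X$ only through the condition
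$\Lambda\in\pD^{\geq n}(X)$. So Theorem~\ref{thm:cohomology} holds for
an arbitrary connected projective $X$, if $n$ is taken to be the largest
integer satisfying this condition, and $c=m-n$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Let $\mathcal{L}$ be a local system of $\Lambda$-vector spaces on $X$,
of finite rank in the \'etale case and of any rank if $k=\CC$. Apply
Theorem~\ref{thm:diagonal} with $a=2n$ to the local system
\[
K=\mathcal{H}om(\mathrm{pr}_1^*\mathcal{L},\mathrm{pr}_2^*\mathcal{L}).
\]
We get $\HH^1(W\times W,\Delta_W;K)=0$. Hence the identity of
$\mathcal{L}$ along $\Delta_W$ extends to a morphism
$\mathrm{pr}_1^*\mathcal{L}\to\mathrm{pr}_2^*\mathcal{L}$ on
$W\times W$. It is an isomorphism, because $W\times W$ is connected.
Restricting it to $\{w\}\times W$ shows that $\mathcal{L}$ becomes
constant on $W$. As $\pi_1(W)\to\pi_1(X)$ is surjective, $\mathcal{L}$
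is constant. Taking permutation representations, we find that the
\'etale fundamental group of $X$ is trivial, and that so is the
topological one if $k=\CC$.

Now let $k=\CC$. Since $W$ is a $\CC^\times$-bundle over the simply
connected space $X$, the group $\pi_1(W)$ is cyclic. The integral
homology of $W$ is finitely generated, and \eqref{eq:acyclic} holds for
every prime $\ell$. So $\HH_i(W;\ZZ)=0$ for $0<i\leq\kappa$. It follows
that $W$ is simply connected, and then $\kappa$-connected by the
Hurewicz theorem.

The space $A$ is $2m$-connected, and $\kappa+1\leq2m$. So $W\to A$ is
bijective on $\pi_i$ for $i\leq\kappa$ and surjective for $i=\kappa+1$.
This map is the pullback of $f$ along the fiber bundle $A\to\PP^m$, so
it has the same homotopy fiber as $f$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
We may assume $\kappa\geq1$. We first prove a substitute for
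Lemma~\ref{lem:product}:
\begin{equation}\label{eq:modp}
\HH^i(X^r,X^r_f;\FF_p)=0\quad\text{for}\quad i\leq n-(r-1)c.
\end{equation}
Let $r\geq2$, and let $L_j$ be the inverse image of $f^*\OO(1)$ under
the $j$th projection of $X^r$. Consider the projective bundle
\[
\pi\colon Q=\operatorname{Proj}\operatorname{Sym}
(L_1\oplus\cdots\oplus L_r)\to X^r.
\]
The coordinates of $f$ on the $j$th factor give a vector $v_j$ of $m+1$
sections of $\OO_Q(1)$. The locus $Z=\{v_1=\cdots=v_r\}$ is cut out by
$(r-1)(m+1)$ sections, and $\pi$ maps it isomorphically onto $X^r_f$.
Projective spaces are $\FF_p$-acyclic, so the group in \eqref{eq:modp}
is $\HH^i_c(Q\setminus Z;\FF_p)$. We have
$\dim Q-(r-1)(m+1)=n-(r-1)c$. By Mayer--Vietoris, as in
Lemma~\ref{lem:linear}, it therefore suffices to prove that
\[
\HH^i_c(\{\sigma\neq0\};\FF_p)=0\quad\text{for }i<\dim Q,
\]
for every section $\sigma$ of $\OO_Q(t)$ with $t\geq1$.

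Put $\varphi(x)=\sigma^{p-1}x^p$. There is an Artin--Schreier sequence
of \'etale sheaves
\[
0\to(\FF_p)_{\{\sigma\neq0\}}\to\OO_Q(-t)
\xrightarrow{\varphi-1}\OO_Q(-t)\to0,
\]
so it is enough to show that $\varphi$ is nilpotent on
$\HH^i(Q;\OO_Q(-t))$ for $i<\dim Q$. We have
\[
\HH^i(Q;\OO_Q(-t))=
\bigoplus_{\substack{t_1+\cdots+t_r=t\\ t_j\geq1}}
\HH^{i-r+1}(X^r;L_1^{-t_1}\otimes\cdots\otimes L_r^{-t_r}).
\]
The operator $\varphi^\nu$ factors through the $p^\nu$th power map to
$\HH^i(Q;\OO_Q(-p^\nu t))$. This map sends the summand indexed by
$(t_j)$ to the summand indexed by $(p^\nu t_j)$. The scheme $X^r$ is
Cohen--Macaulay of pure dimension $rn$, the bundle
$\bigotimes L_j^{t_j}$ is ample, and $i-r+1<rn$. By Serre duality and
Serre vanishing, the latter summand is zero for large $\nu$. This
proves \eqref{eq:modp}.

Now take $K=\Lambda=\FF_p$ and $a=2n$, and replace $W$ and $Z_r$ by $X$
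and $X^r_f$. Lemma~\ref{lem:multiple} holds, with \eqref{eq:modp} used
in both cases of its proof. The K\"unneth formula holds because $X$ is
proper. The proofs of Lemmas~\ref{lem:growth} and \ref{lem:vanishing},
of Theorem~\ref{thm:diagonal}, and of \eqref{eq:acyclic} then apply
without change. The last of these now reads $\HH^i(X;\FF_p)=0$ for
$0<i\leq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
We may assume that $V$ is integral and normal. Let $a=\dim V$, let $j$
be the inclusion of the smooth locus of $V$, and put
$K=g_*Rj_*\Lambda$. By Theorem~\ref{thm:bbd}(2), $K$ has depth
$\geq a$. Since $X$ is smooth, the diagonal is locally defined by $n$
equations. So $\Delta^*K$ has depth $\geq a-n\geq a-m$, and we are in
Situation~\ref{sit:K}.

The complex $K$ lies in nonnegative degrees, and
$\mathcal{H}^0(K)=g_*\Lambda$ because $V$ is normal. The fibers of
$W\to X$ are connected. So the restriction map
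$\HH^0(W\times W;K)\to\HH^0(\Delta_W;K)$ is identified with
\[
\Lambda=\HH^0(V;\Lambda)\to\HH^0(g^{-1}(\Delta_X);\Lambda).
\]
By Theorem~\ref{thm:diagonal}, this map is injective if
$a\geq2n-\kappa$ and bijective if $a>2n-\kappa$.
\end{proof}

\section{Two examples}

The two examples below test the sharpness of the range. The first shows
that the condition $n\geq q(c+1)$ for simple connectedness cannot be
weakened, whatever $q$ and $c$ are.

\begin{example}\label{ex:scroll}
Fix $q\geq1$, $c\geq0$ and $1\leq n<q(c+1)$, and put $m=n+c$. Let $C$
be a smooth projective curve of positive genus, and let
$X=C\times\PP^{n-1}$. We construct a finite morphism
$f\colon X\to\PP^m$ with $e(f)\leq q$.

Choose an ample line bundle $L$ on $C$ whose sections surject onto
$L\otimes B_t$ for every $t\in C$, where
$B_t=\OO_{C,t}/\mathfrak{m}_t^{q+1}$. Let $M$ be a general
$(m+1)\times n$ matrix of sections of $L$. Non-injective matrices have
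codimension $c+2\geq2$, so $M(t)$ is injective for all $t$. Hence
\[
f(t,[v])=[M(t)v]
\]
is a morphism. It is finite because $f^*\OO(1)=L\boxtimes\OO(1)$ is
ample.

The fiber over $[y]$ is isomorphic to the subscheme of $C$ on which $y$
lies in the image of $M$. If it has length at least $q+1$ at $t$, then
$Mv=y$ over $B_t$ for some unimodular $v\in B_t^n$. For fixed $t$, $y$
and $v$, this imposes $(m+1)(q+1)$ independent conditions on $M$. The
vector $v$ depends on $n(q+1)$ parameters, and $(t,[y])$ on $m+1$
parameters. So the matrices for which this happens have codimension at
least
\[
(m+1-n)(q+1)-(m+1)=q(c+1)-n>0.
\]
For general $M$ we conclude that $e(f)\leq q$, by Example~\ref{ex:e}.

On the other hand $\HH^1(X;\FF_\ell)\neq0$. Together with
Corollary~\ref{cor:ramification}, this shows that the minimum of $e(f)$
over all finite morphisms $C\times\PP^{n-1}\to\PP^{n+c}$ is exactly
$1+\lfloor n/(c+1)\rfloor$, in every characteristic.
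\end{example}

\begin{example}
For each of the following maps, $f^*$ is not surjective in degree
$\kappa+1$.
\begin{itemize}
\item A general projection to $\PP^n$ of the Segre variety
$\PP^1\times\PP^{n-1}$, with $n\geq2$. Here $c=0$, $q=n$ and
$\kappa=1$, while $\HH^2$ has rank $2$.
\item The projection to $\PP^n$ of a smooth quadric of even dimension
$n$ from an outside point. Here $c=0$, $q=2$ and $\kappa=n-1$, while
$\HH^n$ has rank $2$.
\item The map $\PP^2\times\PP^2\to\PP^5$ that sends two linear forms in
three variables to their product. Here $c=1$, $q=2$ and $\kappa=1$,
while $\HH^2$ has rank $2$.
\end{itemize}
The last map is neither a closed immersion nor a covering, so it lies
outside both parts of Theorem~\ref{thm:previous}. We do not know
whether the range is optimal for every triple $(n,c,q)$.
\end{example}

\small
\begin{thebibliography}{GoM93}

\bibitem[AB25]{AB25}
S.~I. Arkhipov and M.~V. Bondarko,
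\emph{Some \'etale Lefschetz and Barth-type theorems in arbitrary
characteristic}, arXiv:2507.06816.

\bibitem[Bar70]{Bar70}
W.~Barth, \emph{Transplanting cohomology classes in complex-projective
space}, Amer. J. Math. \textbf{92} (1970), 951--967.

\bibitem[BBD82]{BBD82}
A.~A. Beilinson, J.~Bernstein, and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BL72]{BL72}
W.~Barth and M.~E. Larsen, \emph{On the homotopy groups of complex
projective algebraic manifolds}, Math. Scand. \textbf{30} (1972),
88--94.

\bibitem[Bon12]{Bon12}
M.~V. Bondarko, \emph{A `fat hyperplane section' weak Lefschetz (in
arbitrary characteristic), and Barth-type theorems}, arXiv:1203.2595.

\bibitem[Del77]{Del77}
P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)},
Lecture Notes in Math. 569, Springer, 1977.

\bibitem[FH79]{FH79}
W.~Fulton and J.~Hansen, \emph{A connectedness theorem for projective
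varieties, with applications to intersections and singularities of
mappings}, Ann. of Math. \textbf{110} (1979), 159--166.

\bibitem[FL81]{FL81}
W.~Fulton and R.~Lazarsfeld, \emph{Connectivity and its applications in
algebraic geometry}, Algebraic geometry (Chicago, 1980),
Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem[FN62]{FN62}
E.~Fadell and L.~Neuwirth, \emph{Configuration spaces},
Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[Gaf88]{Gaf88}
T.~Gaffney, \emph{Multiple points, chaining and Hilbert schemes},
Amer. J. Math. \textbf{110} (1988), 595--628.

\bibitem[GL80]{GL80}
T.~Gaffney and R.~Lazarsfeld, \emph{On the ramification of branched
coverings of $\PP^n$}, Invent. Math. \textbf{59} (1980), 53--58.

\bibitem[GM88]{GM88}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory},
Springer, 1988.

\bibitem[GoM93]{GoM93}
V.~Goryunov and D.~Mond, \emph{Vanishing cohomology of singularities of
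mappings}, Compositio Math. \textbf{89} (1993), 45--80.

\bibitem[KM99]{KM99}
M.~Kim and L.~Manivel, \emph{On branched coverings of some homogeneous
spaces}, Topology \textbf{38} (1999), 1141--1160.

\bibitem[Lar73]{Lar73}
M.~E. Larsen, \emph{On the topology of complex projective manifolds},
Invent. Math. \textbf{19} (1973), 251--260.

\bibitem[Laz80]{Laz80}
R.~Lazarsfeld, \emph{A Barth-type theorem for branched coverings of
projective space}, Math. Ann. \textbf{249} (1980), 153--162.

\bibitem[Laz84]{Laz84}
R.~Lazarsfeld, \emph{Some applications of the theory of positive vector
bundles}, Complete intersections (Acireale, 1983),
Lecture Notes in Math. 1092, Springer, 1984, 29--61.

\bibitem[Lyu93]{Lyu93}
G.~Lyubeznik, \emph{\'Etale cohomological dimension of algebraic
varieties}, Ann. of Math. \textbf{137} (1993), 71--128.

\end{thebibliography}

\end{document}
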